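# Exact inversion of the initial-state radiative correction in $e^+e^-$ energy scans, and convergence of its iterative determination

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Cross sections measured in energy scans are corrected for initial-state radiation by iteration or by numerical matrix inversion. We invert the structure-function formula in closed form, to all orders in $\alpha$ and with the energy dependence of the exponent $\beta(s)$ kept exactly. The inverse is the same radiator at $-\beta(s')$, multiplied by $\beta(s)/\beta(s')$. Truncated radiators, efficiencies and cuts are then handled by a series that converges faster than any geometric one. The inverse kernel has a fixed sign away from the diagonal. This gives sharp error bounds and a proof that the customary iteration converges from any admissible positive line shape.

## 1 Introduction to the problem

A hadronic cross section from an energy scan must be corrected for initial-state radiation before it can be used for the muon $g-2$. Of the eleven summaries in the Radio MonteCarLow mini-proceedings [1], this note continues that of Fedotovich, Ivanov and Shemyakin (Sec. 2.8). There the correction is defined by

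$$\sigma_{\rm vis}(s)=\int_{s_0/s}^1dz\,W\big(z;\beta(s)\big)\,\sigma_{\rm born}(zs)=\big(1+\delta_{\rm rad}(s)\big)\sigma_{\rm born}(s).\tag{1}$$

Here $s_0$ is the threshold, $W=D\otimes D$ is the convolution of two structure functions [2], and $\beta(s)=\frac{2\alpha}{\pi}\big(\ln\frac{s}{m_e^2}-1\big)$.

In [1], $\delta_{\rm rad}$ is computed from a trial Born cross section, the data are divided by $1+\delta_{\rm rad}$, and the step is repeated until the correction is stable to about 0.3%. This scheme is Gold's ratio method [3], and it remains in standard use [4–6]. In [1, 4–6] its convergence is observed but not proved. The closest direct approach is that of Gribanov and Popov [7], who interpolate $\sigma_{\rm born}$ and invert the resulting matrix numerically.

For constant $\beta$, Eq. (1) would be a Mellin convolution, inverted by $\beta\to-\beta$. Since $\beta$ depends on $s$, it is an Abel equation of variable order. For such equations Zheng [8] constructed approximate inverses, which leave a second-kind equation to be solved. Our main result is that, because $\beta$ is linear in $\ln s$, there is an exact inverse:

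$$\boxed{\ \sigma_{\rm born}(s)=\int_{s_0/s}^1dz\;\frac{\beta(s)}{\beta(zs)}\;W\big(z;-\beta(zs)\big)\,\sigma_{\rm vis}(zs)\ }\tag{2}$$

The singularity at $z=1$ is a finite part, defined in Sec. 2.2. The mechanism is Lagrange inversion, which also underlies the Gould–Hsu inverse relations [9], Kendall's identity [10] and the reciprocity relation for anomalous dimensions [11]. To our knowledge Eq. (2) and the theorems below are new.

Beam-energy spread and final-state radiation are not treated. All numbers below are evaluations of formulas, and no simulation was performed.

## 2 Summaries of the results

### 2.1 The radiator at positive and negative $\beta$

We take for $D$ the exact leading-logarithmic non-singlet solution at fixed $\alpha$ [12]. Truncated expressions are treated in Sec. 2.3. Thus

$$\int_0^1dz\,z^{N-1}W(z;\beta)=e^{-\beta\Psi(N)/2},\qquad \Psi(N)=\psi(N)+\psi(N+2)+c_0,\qquad c_0=2\gamma_E-\tfrac32 .$$

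Put $\kappa=\alpha/\pi$ and $\tau=\ln(s/m_e^2)-1$, so that $\beta=2\kappa\tau$. Let the threshold be at $\tau=a>0$ and the end of the scan at $\tau=b$, with $\beta(b)<1$. Define

$$f=s\sigma_{\rm born},\qquad g=s\sigma_{\rm vis},\qquad w_\eta(t)=W(e^{-t};2\eta).$$

Then $\int f\,d\tau=\int\sigma_{\rm born}\,ds$, and Eq. (1) reads

$$g(\tau)=(Kf)(\tau)=\int_a^\tau w_{\kappa\tau}(\tau-\tau')f(\tau')\,d\tau'.\tag{3}$$

In kernels, $t$ stands for $\tau-\tau'$. A star denotes convolution on $t\ge0$, with unit $\delta$. The letter $C$ denotes constants that may depend on $a$ and $b$.

The Laplace transform of $w_\eta$ is $e^{-\eta\Psi(N)}$, and $\Psi'$ is the transform of

$$q(t)=t\coth(t/2)-te^{-t},\qquad q(0)=2 .$$

The function $h=(2-q)/t$ is smooth, and $|h|\le1$ because $0\le\coth(t/2)-2/t<1$. The transform of $h$ is $\Psi-2\ln N-c_0$. With $\Phi_\rho(t)=t^{\rho-1}/\Gamma(\rho)$ we therefore have

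$$w_\eta=e^{-c_0\eta}\sum_{k\ge0}\frac{(-\eta)^k}{k!}\,\Phi_{2\eta}*h^{*k},\qquad
m_\eta:=1*w_{-\eta}=e^{c_0\eta}\sum_{k\ge0}\frac{\eta^k}{k!}\,\Phi_{1-2\eta}*h^{*k}.\tag{4}$$

The first series defines $w_\eta$ as a distribution for every $\eta$, and as an ordinary function for $t>0$.

For $0<{\rm Re}\,\eta<\frac12$, both $w_\eta$ and $m_\eta$ are locally integrable. Each equals its $k=0$ term times $1+tu(t,\eta)$, with $u$ smooth in $t\ge0$ and holomorphic in $\eta$. This follows by rescaling the convolution integral to $[0,1]$.

The Laplace transforms give

$$w_\eta*w_{\eta'}=w_{\eta+\eta'},\qquad w_\eta*m_\eta=1,\qquad t\,w_\eta=\eta\,q*w_\eta .\tag{5}$$

For $\eta>0$ the function $w_\eta$ is positive near $t=0$. Since $q>0$, the last identity excludes a first zero, so $w_\eta>0$ everywhere.

### 2.2 The Born cross section in closed form

It is convenient to recover the integral of $\sigma_{\rm born}$ first, since only convergent integrals then occur. Define the Volterra operator $M$ by the kernel

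$$M(\tau,\tau')=\big(m_\eta-\kappa\,q*m_\eta\big)(t),\qquad\eta=\kappa\tau'.\tag{6}$$

**Theorem 1.** *For every $f\in L^1(a,b)$, with $g=Kf$,*

$$\int_a^\tau f(\tau')\,d\tau'=\int_a^\tau M(\tau,\tau')\,g(\tau')\,d\tau'.\tag{7}$$

*Hence $f=Lg$, where $L=\partial_\tau M$. For $\tau>\tau'$ the kernel of $L$ is*

$$-\nu(\tau,\tau'):=\partial_\tau M(\tau,\tau')=\frac{\tau}{\tau'}\,w_{-\kappa\tau'}(t),\tag{8}$$

*which is Eq. (2). Conversely, if $g\in L^1$ and $Mg$ is absolutely continuous and vanishes at $a$, then $KLg=g$.*

*Proof.* Fix $\tau''\in[a,b)$ and put $\eta_0=\kappa\tau''$. For $0<T\le b-\tau''$ consider

$$J(T;\lambda)=\int_0^T w_{\eta_0+\lambda\xi}(\xi)\;m_{\eta_0+\lambda\xi}(T-\xi)\,d\xi .$$

By Sec. 2.1 this is holomorphic in the strip $0<\eta_0+T\,{\rm Re}\,\lambda<\frac12$, which contains $\lambda=0$ and $\lambda=\kappa$. Its $k$-th Taylor coefficient at $\lambda=0$ is

$$\frac1{k!}\,\partial_\eta^k\big[(t^kw_\eta)*m_\eta\big](T)\Big|_{\eta=\eta_0}.$$

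Multiplication by $t$ is a derivation of the convolution product. So (5) gives $t^kw_\eta=p_k*w_\eta$, with $p_0=\delta$ and $p_{k+1}=tp_k+\eta\,q*p_k$. The kernel $p_k$ is a polynomial in $\eta$ of degree $k$, with leading coefficient $q^{*k}$. Since $w_\eta*m_\eta=1$, the Taylor coefficient equals $(1*q^{*k})(T)$.

The series $\sum_k\lambda^k\,1*q^{*k}$ is entire in $\lambda$, so it equals $J$ throughout the strip. At $\lambda=\kappa$ we obtain $J-\kappa\,q*J=1$. By (6), with $T=\tau-\tau''$, this says

$$\int_{\tau''}^\tau M(\tau,\tau')\,w_{\kappa\tau'}(\tau'-\tau'')\,d\tau'=1 .$$

Fubini's theorem now gives (7).

Next, $\partial_\tau M=w_{-\eta}-\kappa\,q*w_{-\eta}$. By (5), $-\kappa\,q*w_{-\eta}=(t/\tau')\,w_{-\eta}$, which gives (8).

For the converse, (7) shows that $M(KLg-g)=0$. It is therefore enough to prove that $M$ is injective on $L^1$. Suppose $Mv=0$. Convolution with $\delta-\kappa q$ is invertible, so

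$$\int_a^\tau m_{\kappa\tau'}(\tau-\tau')\,v(\tau')\,d\tau'=0 .$$

Apply $K$ and use $w_{\kappa\tau}*m_{\kappa\tau'}=1*w_{\kappa(\tau-\tau')}$. The result is the ordinary convolution equation

$$\int_a^\tau G(\tau-\tau')v(\tau')\,d\tau'=0,\qquad G(T)=\int_0^Tw_{\kappa T}(\xi)\,d\xi>0 .$$

Titchmarsh's theorem [13] states that a convolution of integrable functions vanishes on $[0,T]$ only if the factors vanish on $[0,T_1]$ and $[0,T_2]$ with $T_1+T_2\ge T$. Hence $v=0$. ∎

The finite part can be made explicit. By (4) and (8),

$$\nu=A(\tau')\,t^{-1-\beta(\tau')}+O\big(t^{-\beta(\tau')}\big),\qquad A=\frac{\beta\,e^{c_0\beta/2}}{\Gamma(1-\beta)} .\tag{9}$$

Let $\mathcal H$ be the class of bounded, locally Hölder functions on $(a,b]$. Let $\mathcal H_+$ consist of those whose Hölder exponent near each $\tau$ exceeds $\beta(\tau)$. A fractional integral of order $\beta$ raises a Hölder exponent $\epsilon<1-\beta$ to $\epsilon+\beta$ [14, §3.1]. Since $w_\eta$ is smooth in $\eta$, $K$ maps $\mathcal H$ into $\mathcal H_+$.

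For $v\in\mathcal H_+$, write $v=v(\tau)+[v-v(\tau)]$. By (9) the second part can be differentiated under the integral sign. This gives the Marchaud form

$$(Lv)(\tau)=\mu(\tau)v(\tau)+\int_a^\tau\nu(\tau,\tau')\,\big[v(\tau)-v(\tau')\big]\,d\tau',\tag{10}$$

where $\mu=\partial_\tau\int_a^\tau M(\tau,\tau')\,d\tau'=M(\tau,a)+O(1)$. The right side is continuous on $(a,b]$.

In particular, every $g$ that is Hölder on $[a,b]$ with exponent above $\beta(b)$ comes from exactly one integrable $f$, given by (10).

### 2.3 Subleading logarithms, efficiencies and cuts

The inversion does not depend on the form of the splitting function. At fixed coupling, and up to powers of $m_e^2/s$, mass factorization gives a non-singlet radiator whose Mellin transform is the exponential of a linear function of the large logarithm [15]. The next statement covers every radiator of this form, at any logarithmic accuracy.

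**Theorem 2.** *Let $P=O(\alpha)$ and $X=\delta+O(\alpha)$ be formal power series in $\alpha$, whose coefficients are energy-independent distributions on $t\ge0$. Let $K_P$ have the kernel $e_*^{\tau P}(t)=\sum_k\tau^kP^{*k}(t)/k!$. Then, to all orders in $\alpha$, its inverse has the kernel*

$$L_P(\tau,\tau')=\frac{\tau}{\tau'}\,e_*^{-\tau'P}(t).$$

*The radiator $X*e_*^{\tau P}$ is inverted by $L_P$ followed by convolution with $X^{-1}$.*

*Proof.* The derivation rule gives $L_P=(\delta-tP)*e_*^{-\tau'P}$. With $T=\tau-\tau'$, the kernel of $K_PL_P$ is therefore $[(\delta-tP)*e_*^{TP}](T)$. Since $t\,P^{*(k+1)}=(k+1)(tP)*P^{*k}$, this equals

$$\sum_{k\ge0}\left[\frac{T^kP^{*k}(T)}{k!}-\frac{T^{k+1}P^{*(k+1)}(T)}{(k+1)!}\right]=\delta(T).$$

Both operators have the form $1+O(\alpha)$, so the right inverse is two-sided. The radiator with $X$ is convolution with $X$ followed by $K_P$. ∎

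If the logarithm refers to $s'$, the kernel is $e_*^{\tau'P}=(\tau'/\tau)L_{-P}$. Its inverse is then $(\tau'/\tau)\,e_*^{-\tau P}$.

Experiments use a truncated radiator $F(x,s)$, with $x=1-e^{-t}$, and an efficiency $\mathcal E(x,s)$. Write their product as $Z(\tau)[K+R](\tau,\tau')$. Here $Z$ is bounded above and below by positive constants, and $R=0$ for $\tau<\tau'$. Assume that for all $\tau'$ and all $\xi>0$,

$$\int_{-\infty}^b\big|R(\tau,\tau')-R(\tau-\xi,\tau')\big|\,d\tau\le V\xi^{1/2}.\tag{11}$$

This covers the Kuraev–Fadin function with its pair terms, as printed in Eq. (1.3) of [7]. The efficiency may be any Lipschitz function with $\mathcal E(0,s)>0$, with or without a sharp cut at a fixed $x_{\max}>0$. To see this, choose $Z$ to match the coefficients of $t^{\beta-1}$. Then $R(\cdot,\tau')$ is a function of bounded variation plus a smooth multiple of $\ln t$, and both satisfy (11).

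**Theorem 3.** *Assume (11) and $p:=\frac12-\beta(b)>0$. If $f\in L^1$ and $g=Z(K+R)f$, then with $B=LR$,*

$$f=\sum_{k\ge0}(-B)^kL(g/Z),\qquad \|B^k\|_{L^1\to L^1}\le\big(CV\,k^{-p}\big)^k\quad(k\ge1).$$

*Proof.* Fix $\tau'$ and put $v=R(\cdot,\tau')$ and $\beta_1=\beta(b)$. Since $v$ vanishes below $\tau'$, (11) gives $\int_{\tau'}^{\tau'+d}|v|\le Vd^{1/2}$. Insert the bounds $|\nu(\tau,\tau-\xi)|\le C\xi^{-1-\beta_1}$ and $|\mu(\tau)|\le C(\tau-\tau')^{-\beta_1}$ into (10). Both terms then obey

$$\int_{\tau'}^{\tau'+d}|Lv|\,d\tau\le CV\int_0^\infty\xi^{-1-\beta_1}\min(\xi,d)^{1/2}d\xi\le CVd^{\,p}.$$

To justify (10) for this $v$, convolve $v$ with a smooth bump supported in $[0,\epsilon]$. The same estimate, with $\min(\xi,\epsilon)$ in place of $\min(\xi,d)$, shows that the right side of (10) converges in $L^1$ as $\epsilon\to0$.

In the norm $\int e^{-\lambda(\tau-a)}|f|\,d\tau$ we now have $\|B\|\le CV\lambda^{-p}$. Hence $\|B^k\|_{L^1\to L^1}\le e^{\lambda(b-a)}(CV\lambda^{-p})^k$, and we choose $\lambda=k$. Finally, Theorem 1 gives $L(g/Z)=f+Bf$. ∎

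### 2.4 Sign of the inverse kernel and propagation of errors

From here on we use the kernel (3) and assume $10\le a<b\le21.5$. This allows any threshold above 126 MeV and any scan below 39 GeV. In this range $\beta\le0.1$ and $t\le11.5$.

**Lemma 1.** *With $\eta=\kappa\tau'$ and $\varphi(t)=e^{c_0\eta}\,t^{-2\eta}/\Gamma(1-2\eta)$,*

$$M\ge\varphi/3>0,\qquad \nu\ge0.6\,\eta\,\varphi/t>0 .$$

*Proof.* Write $\beta=2\eta$. We have $\eta t\le\kappa\tau^2/4<0.27$ and $|h^{*k}|\le\Phi_k$. So (4) gives

$$\Big|\frac{m_\eta}{\varphi}-1\Big|\le\sum_{k\ge1}\frac{0.27^k}{k!\,(0.9)_k}<\frac13,$$

where $(\cdot)_k$ is the rising factorial. Since $q\le2+t$,

$$\kappa\,q*m_\eta\le\frac43\,\kappa\,\varphi\left[\frac{2t}{1-\beta}+\frac{t^2}{(1-\beta)(2-\beta)}\right]\le0.32\,\varphi .$$

This proves the bound on $M$.

By (5), $-t\,w_{-\eta}=\eta\,(2m_\eta+q'*m_\eta)$. Since $t\coth(t/2)$ increases, $q'\ge-\max(1-t,0)$. Hence $q'*m_\eta\ge-\frac43\varphi\,I$, where

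$$I=\int_0^{\min(t,1)}(1-\xi)(1-\xi/t)^{-\beta}d\xi .$$

For $t\ge1$ we have $I\le1/(2-\beta)$. For $t\le1$,

$$I=\frac{t}{1-\beta}-\frac{t^2}{(1-\beta)(2-\beta)}\le\frac{2-\beta}{4(1-\beta)} .$$

In both cases $I\le0.53$. Thus $-t\,w_{-\eta}\ge\frac43(0.47)\,\eta\varphi$, and (8) completes the proof. ∎

**Theorem 4.** *Let $f\in\mathcal H$ be positive, $g=Kf$ and $\tilde f\in L^1$. Suppose $|K\tilde f-g|\le\epsilon g$.*

*(i) For every bounded, non-negative, non-increasing weight $U$,*

$$\Big|\int_a^bU(\tilde f-f)\Big|\le\epsilon\int_a^bUf .$$

*(ii) For every bin $[\tau_1,\tau_2]\subset[a,b]$,*

$$\Big|\int_{\tau_1}^{\tau_2}(\tilde f-f)\Big|\le\epsilon\left[2\int_{\tau_1}^{\tau_2}M(\tau_2,\tau')g(\tau')\,d\tau'-\int_{\tau_1}^{\tau_2}f\right].$$

*Neither bound can be improved.*

*Proof.* By (7) and $M>0$, statement (i) holds when $U$ is the indicator of $[a,\tau]$. A general $U$ is a positive superposition of such indicators. Equality holds for $\tilde f=(1+\epsilon)f$.

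For (ii), the bin integral of $f$ is $\int\Omega g$, with $\Omega=M(\tau_2,\cdot)-M(\tau_1,\cdot)$. By Lemma 1, $\Omega$ is positive in the bin and negative below it. The bracket is therefore $\int|\Omega|g$. The bound is approached by $\tilde f=f+\epsilon L(\chi g)$, where $\chi$ is a smooth approximation to ${\rm sign}\,\Omega$ with $|\chi|\le1$, vanishing near $a$. ∎

The kernel of the leading hadronic dispersion integral for the muon $g-2$ is positive and decreasing. By (i), removing the radiation does not amplify a relative error in that integral. This statement does not include the separate vacuum-polarization correction.

For a narrow bin of width $d=\Delta s/s$, the relative error in (ii) is approximately

$$\epsilon\left[\frac{2(1+\delta_{\rm rad})\,e^{c_0\beta/2}}{\Gamma(2-\beta)}\,d^{-\beta}-1\right].$$

At $\sqrt s=2$ GeV with 25 MeV bins, the bracket is about $2.65\,(1+\delta_{\rm rad})-1$. Covariances between bins follow linearly from the same weights $\Omega$.

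### 2.5 Convergence of the iterative procedure

In our variables the procedure of [1] is

$$1+\delta_{\rm rad}^{(n)}=\frac{Kf_n}{f_n},\qquad f_{n+1}=\frac{g}{1+\delta_{\rm rad}^{(n)}}=\frac{f_n}{r_n},\qquad r_n=\frac{Kf_n}{g}.$$

For $n\ge1$ one has $r_n=(1+\delta^{(n)}_{\rm rad})/(1+\delta^{(n-1)}_{\rm rad})$. If successive corrections have a ratio within 0.3% of unity at all energies, Theorem 4 applies to $\tilde f=f_n$ with $\epsilon=0.003$. The stopping rule of [1] thus becomes a rigorous error bound.

We now show that the iteration converges, without requiring the starting point to be close to the solution. Put $\Lambda(y)=y-1-\ln y$ and $y_n=f_n/f$.

**Theorem 5.** *Let $f,f_0\in\mathcal H$ be positive and $g=Kf$. Suppose $y_0$ is bounded above and below by positive constants.*

*(i) At every energy, $\sum_n\Lambda\big(r_n(\tau)\big)\le\sup\Lambda(y_0)$. In particular $r_n(\tau)\to1$.*

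*(ii) The relative entropy $H_n=\int_a^bf\Lambda(y_n)$ decreases to zero, and $\int_a^b|f_n-f|\to0$.*

Suppose $f$ and $f_0$ behave at threshold as different non-negative powers of $\tau-a$. Then $Kf_0/f_0$ and $g/f$ both behave as $(\tau-a)^{\beta(a)}$, so the hypothesis holds for $f_1$. This includes the choice $f_0=g$ mentioned in [1].

The proof of (i) uses a convexity identity of Córdoba–Córdoba type [16]. The proof of (ii) adapts a summation argument known from Landweber iteration [17], and needs the following estimate. Extend functions by zero outside $[a,b]$, extend $\beta$ by constants, and set

$$\|v\|_*^2=\int v^2\,d\tau+\int d\tau\int_0^1t^{-1-\beta(\tau-t)}\big[v(\tau)-v(\tau-t)\big]^2dt .$$

**Lemma 2.** *Let $v\in\mathcal H_+$ and let $\zeta$ be bounded, both vanishing on a fixed neighbourhood of $a$. Then $\big|\int_a^b\zeta\,Lv\big|\le C\|v\|_*\|\zeta\|_*$, with $C$ depending on that neighbourhood.*

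*Proof.* By (9) and (10), $Lv$ differs from $L_1(Av)$ by an operator bounded on $L^2$, where

$$L_1v=\int_0^1t^{-1-\beta(\tau-t)}\big[v(\tau)-v(\tau-t)\big]dt .$$

Since $\|Av\|_*\le C\|v\|_*$, it suffices to treat $L_1$. Decompose its kernel as

$$t^{-1-\beta(\tau')}=k_0(t)+\int_a^b\mathbf 1_{\tau'>\theta}\,k_\theta(t)\,d\theta,\qquad k_0=t^{-1-\beta(a)},\qquad k_\theta=2\kappa\,t^{-1-\beta(\theta)}\ln\frac1t .$$

For $k=k_0$ or $k_\theta$, define $L_k$ and $\|\cdot\|_k$ as above with the kernel $k$. The operator $L_k$ is translation invariant, with symbol $S_k(\omega)=\int_0^1k(t)(1-e^{-i\omega t})\,dt$.

For $|\omega|\ge4$, both $\int_0^1 k\min(2,|\omega|t)\,dt$ and ${\rm Re}\,S_k$ are of exact order $|\omega|^{\beta(a)}$ for $k_0$, and $|\omega|^{\beta(\theta)}\ln|\omega|$ for $k_\theta$. The lower bound comes from the range $1<|\omega|t<2$. Hence $|S_k|\le C(1+{\rm Re}\,S_k)$, uniformly in $\theta$. Plancherel's theorem gives

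$$\Big|\int\zeta\,L_kv\Big|\le C\|v\|_k\|\zeta\|_k .$$

Put $v_\theta=v\mathbf 1_{\tau>\theta}$ and $\zeta_\theta=\zeta\mathbf 1_{\tau>\theta}$. Then

$$\int\zeta\,L_1v=\int\zeta\,L_{k_0}v+\int_a^bd\theta\int\zeta_\theta\,L_{k_\theta}v_\theta-\int E\,\zeta v,\qquad E(\tau)=\int_a^\tau d\theta\int_{\tau-\theta<t<1}k_\theta(t)\,dt .$$

The function $E$ is bounded by $\int_0^1t\sup_\theta k_\theta\,dt<\infty$. The same decomposition shows that $\|v\|_{k_0}^2+\int\|v_\theta\|^2_{k_\theta}d\theta\le C\|v\|_*^2$, and likewise for $\zeta$. The Cauchy–Schwarz inequality in $\theta$ finishes the proof. ∎

*Proof of Theorem 5.* The ratio $r_n$ belongs to $\mathcal H_+$ and lies between $\inf y_n$ and $\sup y_n$. So every $f_n$ satisfies the hypothesis made on $f_0$. Below, a prime on a function means evaluation at $\tau'$.

*Step 1: an entropy identity.* For $v\in\mathcal H_+$, Eq. (10) and $Lg=f$ give

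$$L(gv)=fv+\int\nu\,g'\,(v-v')\,d\tau'.$$

Taking $v=r_n$ gives $\int\nu g'(r_n-r_n')\,d\tau'=f(y_n-r_n)$. Now take $v=\Lambda(r_n)$ and use the two algebraic identities

$$\Lambda(r)-\Lambda(r')=(1-1/r)(r-r')-\Lambda(r'/r),$$

$$\Lambda(r)+(1-1/r)(y-r)=\Lambda(y)-\Lambda(y/r).$$

Since $y_{n+1}=y_n/r_n$, the result is

$$f\big[\Lambda(y_n)-\Lambda(y_{n+1})\big]=L\big(g\Lambda(r_n)\big)+Q_n,\qquad Q_n=\int\nu\,g'\,\Lambda(r_n'/r_n)\,d\tau'.\tag{12}$$

By Lemma 1, $Q_n\ge0$. The function $M(g\Lambda(r_n))$ is bounded and vanishes at $a$. Integrating (12) therefore shows that $Q_n$ is integrable, and hence so is $L(g\Lambda(r_n))$.

*Step 2: proof of (i).* Apply $K$ to (12) and use the converse part of Theorem 1:

$$K\big(f\Lambda(y_n)\big)-K\big(f\Lambda(y_{n+1})\big)\ge g\,\Lambda(r_n).$$

By continuity this holds at every $\tau\in(a,b]$. Summing over $n$ proves (i). It also shows that all $r_n$ lie in one compact subset of $(0,\infty)$.

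*Step 3: the entropy decreases.* Integrate (12) over $(a,a_1]$ and use $M>0$. This shows that $\int_a^{a_1}f\Lambda(y_n)$ is non-increasing in $n$, for every $a_1\le b$.

Put $\Delta_n=H_n-H_{n+1}$ and $\rho_n=\ln r_n$. Lemma 1 and the uniform bounds on $r_n$ give

$$\int(b-\tau)^{-\beta(\tau)}g\,\rho_n^2\,d\tau+\iint_{\tau'<\tau}t^{-1-\beta(\tau')}g'\,(\rho_n-\rho_n')^2\,d\tau'd\tau\le C\Delta_n .\tag{13}$$

In this step and the next, constants are independent of $n$.

Fix $a_1\in(a,b)$. Let $\chi$ be a non-decreasing Lipschitz cutoff that vanishes near $a$ and equals 1 on $[a_1,b]$. Let $\tilde\chi$ be a second such cutoff, equal to 1 on a neighbourhood of ${\rm supp}\,\chi$. On their supports $g$ is bounded below, and $g\in\mathcal H_+$. Thus (13), whose first term controls the jump at $b$, gives

$$\|\chi\rho_n\|_*+\|\tilde\chi\,g(r_n-1)\|_*+\int g\,|r_n-1|\le C\Delta_n^{1/2}.\tag{14}$$

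We have $f(y_n-1)=L\big(g(r_n-1)\big)$. Apply Lemma 2 to the part $\tilde\chi\,g(r_n-1)$. On ${\rm supp}\,\chi$ the remaining part acts through a bounded kernel, so it is controlled by the last term of (14). For bounded $\zeta$ supported in ${\rm supp}\,\chi$ we obtain

$$\Big|\int\zeta\,f\,(y_n-1)\Big|\le C\Delta_n^{1/2}\,\|\zeta\|_* .\tag{15}$$

*Step 4: the entropy tends to zero.* Given $\epsilon>0$, choose a Lipschitz function $\zeta_0$ on $[a,b]$, supported in ${\rm supp}\,\chi$, with $|\chi\ln y_0-\zeta_0|\le\epsilon$. Put $\zeta_n=\zeta_0-\chi\sum_{k<n}\rho_k$. Then $|\chi\ln y_n-\zeta_n|\le\epsilon$. By (14) and $\sum_k\Delta_k\le H_0$,

$$\|\zeta_n\|_*\le\|\zeta_0\|_*+C\sqrt{nH_0}.$$

Use $\Lambda(y)\le(y-1)\ln y$ and $|y-1|\le2+2\Lambda(y)$ together with (15):

$$\int\chi f\Lambda(y_n)\le2\epsilon\Big(H_0+\int f\Big)+C\Delta_n^{1/2}\big(\|\zeta_0\|_*+\sqrt{nH_0}\big).$$

Since $\sum\Delta_n<\infty$, we have $\liminf n\Delta_n=0$. As $\epsilon$ is arbitrary, $\liminf\int\chi f\Lambda(y_n)=0$. Step 3 then gives

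$$\lim H_n\le\int_a^{a_1}f\Lambda(y_0),$$

and the right side tends to zero as $a_1\to a$.

Finally, $(y-1)^2\le2(1+y)\Lambda(y)$ gives $\big(\int|f_n-f|\big)^2\le2H_n\int(f+f_n)$. The last integral is bounded, because $y\le3+2\Lambda(y)$. Hence $f_n\to f$ in $L^1$. ∎

In summary, the Born cross section follows from the visible one by the single integral (2), with no iteration and no model of the line shape. Measured points must still be interpolated, and Theorem 4 bounds the effect of a relative error made in doing so. The inversion extends formally to subleading logarithms at fixed coupling, and through a convergent series to the radiators and efficiencies used in practice. Theorems 4 and 5 are proved for the kernel (3); we have not established them for truncated radiators or in the presence of cuts.
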